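\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ii}{\mathfrak i}
\newcommand{\n}{\mathfrak n}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Open orbits of local isometries on compact analytic four-manifolds of any signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We prove that a compact connected real-analytic pseudo-Riemannian manifold of dimension at most $4$ is locally homogeneous as soon as its local isometries have an open orbit. The signature is arbitrary, and the main case is $(2,2)$. In every dimension and signature, the same conclusion holds if no orbit has codimension greater than one. This bound on the codimension is optimal.

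\section{Introduction}

Two points of a pseudo-Riemannian manifold $(M,g)$ have the same local geometry when a local isometry sends one to the other. The resulting classes are the orbits of the pseudo-group of local isometries, and $g$ is \emph{locally homogeneous} when there is only one.

Gromov \cite{Gr} (see also \cite{DG}) proved that these orbits are closed submanifolds inside some dense open set. A dense orbit is therefore open. His theorem does not say whether the complement of such an orbit is empty. Dumitrescu \cite{Du} proved that it is empty for analytic Lorentz metrics on compact $3$-manifolds. Our main result gains a dimension and imposes no condition on the signature.

\begin{theorem}\label{main}
Let $(M,g)$ be a compact connected real-analytic pseudo-Riemannian manifold of dimension at most $4$ and of any signature. If the pseudo-group of local isometries has a non-empty open orbit, then this orbit is $M$.
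\end{theorem}

Combined with Gromov's theorem, this gives the following statement. For analytic metrics on compact $4$-manifolds, it answers Question 1.1 of Frances \cite{Fr}.

\begin{corollary}
Let $(M,g)$ be compact, connected, analytic and of dimension at most $4$. If an orbit of the pseudo-group of local isometries is somewhere dense, in particular if the isometry group has a dense orbit, then $g$ is locally homogeneous.
\end{corollary}

The published work that followed \cite{Du} deals mostly with Lorentz metrics. Melnick \cite[Corollary 2.4]{Me} treats complete aspherical analytic Lorentz manifolds under a semisimplicity assumption. Dumitrescu and Melnick \cite{DM} study germs in dimension $3$. Frances \cite{Fr} treats smooth closed Lorentz $3$-manifolds whose isometry group has a dense orbit, and gives sufficient conditions valid in other signatures. We use none of these results.

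Signature $(2,2)$ brings a new difficulty. The complement $S$ of the open orbits may a priori contain totally isotropic surfaces, and it may be singular along them.

The proof uses analyticity to complexify $M$. We show that, if $S$ is not empty, the holomorphic volume form is exact outside the complexification $S_\C$ of $S$. It is then impossible to push $M$ off $S_\C$ in the imaginary directions. This part of the argument works in all dimensions and yields:

\begin{theorem}\label{codim}
Let $(M,g)$ be a compact connected real-analytic pseudo-Riemannian manifold of any dimension and signature. Suppose that the pseudo-group of local isometries has a non-empty open orbit, and that all its orbits have codimension at most one. Then $g$ is locally homogeneous.
\end{theorem}

The invariant volume matters here: Dumitrescu and Guillot \cite{DGu} found analytic connections on the $2$-torus that are locally homogeneous on an open set but not everywhere. Exactness of the volume form is a classical obstruction to compact manifolds modelled on a homogeneous space; see Benoist and Labourie \cite{BL} and Morita \cite{Mo}. For flat connections with parallel volume, Goldman and Hirsch \cite{GH} deduce transitivity from a cohomological argument, in a similar spirit.

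In Section~\ref{example} we check that ``one'' cannot be replaced by ``two'' in Theorem~\ref{codim}. The example has dimension $26$, so Theorem~\ref{main} needs some bound on the dimension. We do not determine the best bound. In particular, we leave open signature $(2,q)$ for $q\geq 3$.

\section{Orbits of the pseudo-group of local isometries}

In this section and the next, $(M,g)$ is compact, connected and analytic, has dimension $n$, and has an open orbit. We may pass to finite covers, so we assume $M$ oriented, with volume form $\vol$. We use three classical facts.

\begin{enumerate}
\item[(F1)] The germs of Killing fields form a locally constant sheaf $\g$ of finite-dimensional Lie algebras \cite{No,Am,Gr}.
\item[(F2)] A linear isometry between two tangent spaces is the differential of a local isometry if and only if it preserves all the tensors $\nabla^kR$, where $R$ is the curvature \cite[VI.7]{KN}. This local isometry is linear in exponential coordinates.
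\item[(F3)] The connected components of the orbits of the pseudo-group are the orbits of the local Killing fields \cite{Gr,DG}.
\end{enumerate}

Descending chains of algebraic groups stabilize. Hence, by (F2), the local isotropy group at a point $x$ is the stabilizer in $O(T_xM)$ of the vector
$$\kappa(x)=(R,\nabla R,\dots,\nabla^kR)(x)$$
for $k$ large. In particular it is algebraic.

Let $S$ be the set of points at which $\g$ does not span the tangent space. By (F1) and (F3), it is a proper analytic subset of $M$, and $g$ is locally homogeneous exactly when $S$ is empty.

Choose a connected complexification $M_\C$ of $M$ \cite{WB}, so small that $g$, $\vol$ and $\g_\C=\g\otimes\C$ extend holomorphically to it. Facts (F1) and (F2) also hold for holomorphic metrics. Let $S_\C$ be the analytic set where $\g_\C$ does not span the tangent space. Then $S_\C\cap M=S$. The open set $\Omega=M_\C\setminus S_\C$ is connected, so it is a single orbit of $\g_\C$.

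Fix $x_0\in\Omega$. Let $\mathcal B$ be the set of germs at $x_0$ of holomorphic local isometries that preserve $\vol$, and let $H$ be the algebraic group of those that fix $x_0$. The map $\pi(f)=f(x_0)$ makes $\mathcal B$ a principal $H$-bundle over $\Omega$. Flows of Killing fields provide local sections.

\subsection{Invariant forms}

\begin{proposition}\label{exact}
If $S$ is not empty, then $\vol$ is the differential of a smooth complex-valued form on $\Omega$.
\end{proposition}

\begin{proof}
Take a small ball $U\subset M_\C$ around a point $s\in S$, and take $x_0\in U\cap\Omega$. In this proof $\g_\C$ denotes the Lie algebra of Killing fields on $U$.

A tangent vector to $\mathcal B$ at $f$ is the velocity of $f\circ\varphi_K^t$ for a unique $K\in\g_\C$, where $\varphi_K^t$ is the flow of $K$. So every alternating form $\phi$ on $\g_\C$ defines a holomorphic form $\widetilde\phi$ on $\mathcal B$. Locally $\mathcal B$ is an open subset of a Lie group, and these forms are the left-invariant ones. Hence $\widetilde\phi$ is closed if and only if $\phi$ is a Lie algebra cocycle, and it is exact if $\phi$ is a coboundary.

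For $x\in U$, define forms on $\g_\C$ by
$$\Phi_x(K_1,\dots,K_n)=\vol_x(K_1,\dots,K_n),\qquad
\tau_x(K,K')=\tr(\nabla K\circ\nabla K')(x).$$
We have $\widetilde\Phi_{x_0}=\pi^*\vol$ and $\Phi_s=0$.

Let $\h_x\subset\g_\C$ be the isotropy algebra at $x\in U\cap\Omega$. It is a linear algebraic Lie algebra, so $\h_x=\mathfrak k_\C\ltimes\mathfrak u_x$. Here $\mathfrak u_x$ comes from the unipotent radical, and $\mathfrak k$ from a maximal compact subgroup. The form $\tau_x$ is negative definite on $\mathfrak k$, and $\tau_x(\mathfrak u_x,\h_x)=0$. So $\tau_x$ is non-degenerate on $\h_x/\mathfrak u_x$, and determines a volume form on this quotient up to sign. Put $l=\dim\h_x/\mathfrak u_x$. The pull-back $\lambda_x$ of this volume form to $\h_x$ satisfies
\begin{equation}\label{gram}
\lambda_x(K_1,\dots,K_l)^2=\det\big(\tau_x(K_i,K_j)\big).
\end{equation}
Extend $\lambda_x$ to $\g_\C$ and set $\Psi_x=\Phi_x\wedge\lambda_x$. This does not depend on the extension, because $\Phi_x$ is a form of top degree on $\g_\C/\h_x$. The form $\Psi_{x_0}$ is a cocycle, since $\Phi_{x_0}$ is one and $d\lambda_{x_0}$ vanishes on $\h_{x_0}$.

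We claim that $\Psi_{x_0}$ is a coboundary. The set $U\cap\Omega$ is connected, so each of its points $x$ is reached from $x_0$ by a composition of Killing flows inside $U$. This composition acts on $\g_\C$ by an inner automorphism, which takes $\Psi_{x_0}$ to $\pm\Psi_x$. Inner automorphisms act trivially in cohomology. Therefore $[\Psi_x]=\pm[\Psi_{x_0}]$ in $H^{n+l}(\g_\C)$.

Now let $x$ tend to $s$. Fix a Hermitian norm on $\g_\C$, and extend $\lambda_x$ by orthogonal projection onto $\h_x$. By \eqref{gram} it stays bounded, while $\Phi_x$ tends to $0$. So $\Psi_x$ tends to $0$, which proves the claim.

It follows that $\pi^*\vol\wedge\widetilde\lambda_{x_0}$ is exact on $\mathcal B$. Let $H^0$ be the identity component of $H$, and consider the finite cover $\Omega'=\mathcal B/H^0$ of $\Omega$. The bundle $\mathcal B\to\Omega'$ has a smooth reduction to a maximal compact subgroup $\mathcal K$ of $H^0$. This group is connected and has real dimension $l$. Restrict our exact form to the reduced bundle and integrate along the fibres. We obtain an exact form on $\Omega'$, equal to
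$$\pm\Big(\int_{\mathcal K}\lambda_{x_0}\Big)\vol .$$
The constant is non-zero, because $\mathfrak k$ is a real form of $\h_{x_0}/\mathfrak u_{x_0}$. Averaging a primitive over the sheets of $\Omega'$ gives a primitive on $\Omega$.
\end{proof}

The set $S_\C$ is defined near $M$ by real equations. So if it is smooth at every point of $S$, then $S$ is a finite disjoint union of compact submanifolds, and $S_\C$ is its complexification near $M$.

\begin{proposition}\label{push}
Suppose that $S_\C$ is smooth at every point of $S$. Suppose also that the normal bundle of each component of $S$ of codimension at least two has a nowhere vanishing section. Then $S$ is empty.
\end{proposition}

\begin{proof}
The union of the components of codimension one is the zero set of a transverse section of a real line bundle on $M$. This bundle becomes trivial on a cover of degree at most two. We may therefore assume that there is a smooth vector field $Z$ on $M$ with $Z(s)\notin T_sS$ for all $s\in S$. For small $t\geq0$, define
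$$F_t:M\to M_\C,\qquad F_t(x)=\exp_x\big(itZ(x)\big).$$

Near $s\in S$, choose a real-analytic function $z$ that vanishes on $S_\C$ and satisfies $dz(Z)\neq0$. The imaginary part of $z\circ F_t$ is $t\,dz(Z)+O(t^2)$. By compactness, $F_t(M)\subset\Omega$ for small $t>0$.

The form $\vol$ is closed on $M_\C$. If $S$ were not empty, Proposition~\ref{exact} would give $\int_M\vol=\int_MF_t^*\vol=0$, which is absurd.
\end{proof}

We shall use the following charts. Let $s\in S$, let $\Pi\subset T_sM$ be the tangent space of its orbit, and put $d=\dim\Pi$. Choose Killing fields $K_1,\dots,K_d$ whose values at $s$ span $\Pi$, and a linear complement $N$ of $\Pi$. Then
\begin{equation}\label{chart}
(u,z)\longmapsto\varphi_{K_1}^{u_1}\circ\dots\circ\varphi_{K_d}^{u_d}(\exp_sz),\qquad z\in N,
\end{equation}
is a chart at $s$. The same construction works over $\C$, with any complex complement. As $S_\C$ is invariant, it reads $\C^d\times C$ in this chart, where $C$ is a germ of proper analytic subset of $\C^{n-d}$.

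\begin{proof}[Proof of Theorem~\ref{codim}]
If $d=n-1$, then $C$ is a point, and $S_\C$ is a smooth hypersurface at $s$. By hypothesis this holds for every $s\in S$. Proposition~\ref{push} applies.
\end{proof}

\section{Dynamics of Killing fields}

We now prove Theorem~\ref{main}. It is enough to treat $n=4$. Indeed, in lower dimension we multiply $M$ by a flat torus. The slices $M\times\{p\}$ are totally geodesic, so the tangential part of a Killing field of the product is a Killing field on each slice. Thus $M$ is locally homogeneous if the product is.

From now on \emph{$n=4$, and we assume for a contradiction that $S$ is not empty.}

Fix $s\in S$, and keep the notation $\Pi$, $d$, $C$. Let $\ii\subset\mathfrak{so}(T_sM)$ be the isotropy algebra at $s$. It preserves $\Pi$ and has dimension $\dim\g-d$. We work in exponential coordinates at $s$, so that $\ii$ acts linearly and preserves the quadratic form $q=g_s$. Recall that a holomorphic vector field tangent to an analytic set is also tangent to its irreducible components and to its singular locus.

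\begin{lemma}\label{normal}
i) Near $s$, the set $S_\C$ contains $\exp_s(\Pi_\C^\perp)$.

ii) The subspace $\Pi\cap\Pi^\perp$ is non-zero. In particular $1\leq d\leq3$.
\end{lemma}

\begin{proof}
i) The product $g(K,\dot\gamma)$ is constant when $K$ is a Killing field and $\gamma$ is a geodesic. So a non-constant geodesic that starts orthogonally to $\Pi$ stays orthogonal to all Killing fields. They cannot span the tangent space at any of its points.

ii) Otherwise the local orbit of $s$ is a non-degenerate submanifold, possibly a point. Its normal exponential map is then a local diffeomorphism at $s$. The function $w\mapsto g(w,w)$ on the normal bundle becomes a non-constant function near $s$ that is killed by $\g$. This is impossible, since $M\setminus S$ is dense.
\end{proof}

In suitable complex linear coordinates, $q=x_0x_3-x_1x_2$. Every maximal subalgebra of nilpotent elements of $\mathfrak{so}(4,\C)=\mathfrak{sl}_2\times\mathfrak{sl}_2$ is conjugate to the algebra $\n$ spanned by
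$$e_1=x_0\partial_1+x_2\partial_3,\qquad e_2=x_0\partial_2+x_1\partial_3 .$$
Every non-zero proper $\n$-invariant subspace contains $\partial_3$ and lies in $\{x_0=0\}$. The stabilizer of an isotropic line is a Borel subalgebra, and so is solvable. By Lemma~\ref{normal}, $\ii$ is therefore solvable unless $\Pi$ is a totally isotropic plane.

The next lemma plays the role of \cite[Lemme 2.1]{Du}.

\begin{lemma}\label{containsn}
If $\ii$ is solvable and $\dim\ii\geq3$, then $\ii_\C$ contains a conjugate of $\n$.
\end{lemma}

\begin{proof}
The algebra $\ii_\C$ is solvable and algebraic. After conjugation, $\ii_\C=\mathfrak t\ltimes\n'$, where $\mathfrak t$ is toral and $\n'\subset\n$. Suppose that $\n'\neq\n$. Then $\mathfrak t$ is a Cartan subalgebra and $\n'$ is a root space. So $\ii_\C$ contains the elements $e$ and $h$ of an $\mathfrak{sl}_2$-triple $(e,h,f)$. The vector $\kappa(s)$ is killed by $e$ and has weight $0$, so it is also killed by $f$. Hence $f\in\ii_\C$, which contradicts solvability.
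\end{proof}

\begin{lemma}\label{smooth}
If $\ii_\C$ contains $\n$, then $S_\C$ is smooth at $s$. If moreover $d\neq2$, it is a hypersurface at $s$.
\end{lemma}

\begin{proof}
We have already seen the case $d=3$.

Suppose that $d=1$. Then $\Pi_\C=\C\partial_3$, and $S_\C$ contains $\{x_0=0\}$ by Lemma~\ref{normal}. The algebra $\ii_\C$ acts on the linear form $x_0$ by a character. It has codimension one in $\g_\C$, so its orbits in $\Omega$ have dimension at least $3$. Thus it cannot kill both $x_0$ and $q$, and the character is non-zero. It follows that $\ii_\C$ spans $\ker dq$ at every point where $x_0\neq0$.

Any other irreducible component of $S_\C$ at $s$ is therefore a hypersurface on which $q$ is constant. It must be the cone $\{q=0\}$. The singular locus of this cone is $\{s\}$, so $\g$ would fix $s$, whereas $d=1$. Hence $S_\C=\{x_0=0\}$ near $s$.

Suppose that $d=2$ and that $S_\C$ is not smooth at $s$. Then $C$ is a singular plane curve. So $S_\C$ is a hypersurface whose singular locus is the complex orbit of $s$. Consider the linear vector field $J=x_1\partial_1-x_2\partial_2$, which need not be Killing. It is tangent to $\{x_0=0\}$. The identity
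$$x_0J=x_1e_1-x_2e_2$$
shows that it is also tangent to every other irreducible $\n$-invariant hypersurface. Its flow therefore preserves $S_\C$, the singular locus of $S_\C$, and $\Pi_\C$.

As $\Pi_\C$ is invariant under $\n$ and $J$, we may assume that it is spanned by $\partial_2$ and $\partial_3$, after exchanging $x_1$ and $x_2$ if necessary. Take for $N$ the plane spanned by $\partial_0$ and $\partial_1$. The curve $C$ is singular and invariant under $x_1\partial_1$, so it is the union of the two axes. The tangent cone of $S_\C$ at $s$ is then $\{x_0x_1=0\}$. This cone is not invariant under $e_1$, a contradiction.
\end{proof}

We now separate two cases, according to the isotropy on the open orbit.

\subsection{Isotropy of positive dimension}

Here \emph{we assume that $\dim\g\geq5$.}

\begin{proposition}\label{surfaces}
The set $S_\C$ is smooth at every point of $S$. Each component of $S$ is either a hypersurface or a totally isotropic surface of Euler characteristic zero.
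\end{proposition}

\begin{proof}
At a point where $d\leq2$, we have $\dim\ii\geq3$. If $\ii$ is solvable, Lemmas~\ref{containsn} and~\ref{smooth} give smoothness.

If $\ii$ is not solvable, then $\Pi$ is a totally isotropic plane, with stabilizer $\mathfrak{gl}(\Pi)\ltimes\Lambda^2\Pi$. The image of $\ii$ in $\mathfrak{gl}(\Pi)$ must contain $\mathfrak{sl}(\Pi)$. Hence $\ii$ preserves no finite union of complex lines in $(T_sM/\Pi)_\C=\Pi_\C^*$. It does preserve the tangent cone of $C$. So $C$ is a point, and $S_\C$ is smooth at $s$.

Let $\Sigma$ be a component of $S$ that is not a hypersurface. By the above, at each of its points $d=2$ and $C$ is a point. So $\Sigma$ is a compact surface on which $\g$ acts transitively. Lemma~\ref{normal} gives $\Pi^\perp\subset T_s\Sigma=\Pi$, so $\Sigma$ is totally isotropic.

Suppose that $\ii$ is solvable. Then $\ii_\C$ preserves a line of $\Pi_\C$. This line is unique, because $\n$ acts non-trivially on $\Pi_\C$. It is therefore real, and it defines a line field on $\Sigma$. Hence $\chi(\Sigma)=0$.

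Suppose that $\ii$ is not solvable. The Koszul formula gives $g(\nabla_XY,Z)=0$ for all vector fields $X,Y,Z$ tangent to $\Sigma$. As $T\Sigma^\perp=T\Sigma$, the connection $\nabla$ restricts to a torsion-free connection on $\Sigma$. Its curvature $R^\Sigma$ is invariant under $SL(\Pi)$, so $R^\Sigma=\rho\otimes\mathrm{Id}$ for a $2$-form $\rho$. The tensor $\nabla\rho$ has odd order and is invariant under $-\mathrm{Id}\in SL(\Pi)$, so it vanishes. If $\rho$ were non-zero, it would be a parallel area form, and this would force $2\rho=\tr R^\Sigma=0$. So the connection is flat. By Benz\'ecri's theorem \cite{Be,Mi}, a closed surface with a flat torsion-free connection has Euler characteristic zero.
\end{proof}

The normal bundle of a totally isotropic surface $\Sigma$ is $T^*\Sigma$. It has a nowhere vanishing section when $\chi(\Sigma)=0$. Proposition~\ref{push} now shows that $S$ is empty, a contradiction.

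\subsection{Finite isotropy}

Here \emph{we assume that $\dim\g=4$}, so that $H$ is finite. The set $S_\C$ may now be singular, and we use distributions instead of a deformation of $M$.

As in \cite[Lemme 3.2]{Du}, take a local basis of $\g$ and put $v=\vol(K_1,\dots,K_4)$. This function is defined locally, up to a non-zero constant factor. It satisfies
$$S_\C=\{v=0\},\qquad K\cdot v=\tr(\ad K)\,v\quad\text{for }K\in\g .$$
As $S$ is not empty, $v$ is not constant. So $\g$ is not unimodular.

\begin{lemma}\label{field}
There is a holomorphic vector field $Y$ on $\Omega$ that commutes with $\g$ and satisfies $Y\cdot v=v$ and $\dv Y=1$. Near each point of $S$, the field $v^mY$ extends holomorphically for some integer $m$.
\end{lemma}

\begin{proof}
The form $dv/v$ is well defined on $\Omega$, non-zero, and invariant under local isometries. Averaging over $H$ gives an $H$-fixed vector $y$ at $x_0$ with $(dv/v)(y)=1$. Define $Y(f(x_0))=f_*y$ for $f\in\mathcal B$. This field commutes with $\g$, and $Y\cdot v=v$. As $[Y,K_i]=0$, we also have $Y\cdot v=(\dv Y)\,v$. So $\dv Y=1$.

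View $\kappa$ as an equivariant holomorphic map on the bundle of oriented orthonormal frames of $M_\C$. Over $\Omega$ its image is one orbit $\mathcal O\simeq SO(4,\C)/H$. The components of $Y$ in a frame are regular functions on $\mathcal O$, composed with $\kappa$. Such functions on $\mathcal O$ are quotients of polynomials. So these components are meromorphic on the frame bundle, with poles only over $\{v=0\}$. The Nullstellensatz gives the last assertion.
\end{proof}

\begin{lemma}\label{split}
Suppose that $S_\C$ is not smooth at $s\in S$. Then $d=2$, and $\ii$ contains an element $A$ that is diagonalizable over $\R$ and acts non-trivially on $T_sM/\Pi$.
\end{lemma}

\begin{proof}
If $d=1$, then $\ii$ is solvable of dimension $3$, and $S_\C$ is smooth by Lemmas~\ref{containsn} and~\ref{smooth}. So $d=2$ and $\dim\ii=2$. By Lemma~\ref{smooth} again, $\ii$ does not consist of nilpotent elements. Being algebraic, it contains the hyperbolic and elliptic Jordan components of its elements.

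The kernel of a non-zero semisimple element of $\mathfrak{so}(T_sM)$ is non-degenerate and has dimension $0$ or $2$. Such an element therefore acts non-trivially on each of the degenerate planes $\Pi$ and $\Pi^\perp\simeq(T_sM/\Pi)^*$. It remains to find a non-zero hyperbolic element in $\ii$.

Suppose that there is none. Then all eigenvalues of elements of $\ii$ are purely imaginary, both on $\ii$ and on $\g/\ii=\Pi$. So $\tr\ad$ vanishes on $\ii$. Moreover $\ii$ contains a non-zero elliptic element, which acts invertibly on the real plane $\Pi$. Thus $\g=\ii+[\g,\g]$, and $\g$ is unimodular. This is a contradiction.
\end{proof}

For $\re\sigma$ large, $|v|^\sigma Y$ is a locally defined complex vector field of class $C^1$ on $M$. We continue it analytically in $\sigma$, by the classical method of \cite{GS}.

\begin{proposition}\label{continuation}
Near each point of $M$, the family $|v|^\sigma Y$ extends to a meromorphic family of distributions on a half-plane $\re\sigma>-\varepsilon$, with no pole at $\sigma=0$.
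\end{proposition}

\begin{proof}
In one real variable, for $m\geq1$,
\begin{equation}\label{onevar}
|t|^\mu t^{-m}=\frac1{(\mu-1)\cdots(\mu-m+1)}\,\frac{d^m}{dt^m}\,\frac{|t|^\mu-1}{\mu}.
\end{equation}
The right side is meromorphic for $\re\mu>-1$ and has no pole at $0$. Taking tensor products and using Lemma~\ref{field}, we obtain the proposition wherever $v$ is a unit times a monomial in real-analytic coordinates. This covers the points outside $S$ and the points at which $S_\C$ is smooth.

At any other point $s$, take $A$ as in Lemma~\ref{split}. Use the chart \eqref{chart} with a real $A$-invariant complement $N$, on which
$$A=az_1\partial_{z_1}+bz_2\partial_{z_2},\qquad (a,b)\neq(0,0).$$
The curve $C$ is $A$-invariant. On a branch of $C$ other than the axes, $z_1$ and $z_2$ vanish to finite positive orders $\nu_1$ and $\nu_2$, and invariance gives $b\nu_1=a\nu_2$. If $ab\leq0$, there is no such branch. Then $v$ is a unit times a monomial, and we are done.

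We may thus assume that $a,b>0$, after replacing $A$ by $-A$ if necessary. Since $A$ preserves $q$, its eigenvalues $w_1,\dots,w_4$ on $T_sM$ are $\pm a$ and $\pm b$. In particular
\begin{equation}\label{weights}
w_j+a+b>0\qquad\text{for every }j .
\end{equation}

Restrict the constant vector fields of an eigenbasis to $N$, and transport them by the flows in \eqref{chart}. This gives an analytic frame $E_1,\dots,E_4$ near $s$. In the chart,
$$Y=\sum_jY_j(z)E_j,\qquad v=e^{\ell(u)}v(z),$$
where $\ell$ is linear. So it suffices to continue $|v(z)|^\sigma Y_j(z)$ as a distribution on $N$.

Consider the dilations $r\cdot z=(r^az_1,r^bz_2)$. The function $v(z)$ is homogeneous for them, of degree $k=\tr\ad A$, and $k>0$ because $v(0)=0$. As $[A,Y]=0$, the function $Y_j$ is homogeneous of degree $w_j$. Extend these functions to the whole plane by homogeneity. Write $z=r\cdot\theta$, with $\theta$ on the unit circle. For a test function $\phi$ and for $\re\sigma$ large,
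\begin{equation}\label{polar}
\int_N|v|^\sigma Y_j\,\phi\,dz=
\int_0^\infty r^{k\sigma+w_j+a+b-1}\,\langle T_\sigma,\phi_r\rangle\,dr,
\end{equation}
where $\phi_r(\theta)=\phi(r\cdot\theta)$ and $T_\sigma=(a\theta_1^2+b\theta_2^2)\,|v(\theta)|^\sigma Y_j(\theta)$.

On the circle, $v$ has finitely many zeros and $Y_j$ has poles only at these zeros. By \eqref{onevar}, the family of distributions $T_\sigma$ continues meromorphically to some half-plane $\re\sigma>-\varepsilon$, with no pole at $0$. The functions $\phi_r$ are bounded in every $C^p$ norm, and they vanish for large $r$. By \eqref{weights}, the right side of \eqref{polar} converges for $\re\sigma>-\varepsilon$ away from the poles of $T_\sigma$, once $\varepsilon$ is small enough. It gives the required continuation.
\end{proof}

Let $Y_0$ be the value of this continuation at $\sigma=0$. Replacing $v$ by $cv$ multiplies the family by $|c|^\sigma$, which does not change $Y_0$. So $Y_0$ is a distributional vector field on the whole of $M$. For $\re\sigma$ large, Lemma~\ref{field} gives
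$$\dv(|v|^\sigma Y)=(1+\sigma)|v|^\sigma .$$
This identity persists by analytic continuation. Letting $\sigma$ decrease to $0$, we find $\dv Y_0=1$. Testing against the constant function $1$ gives $\int_M\vol=0$. This contradiction completes the proof of Theorem~\ref{main}.

\section{Orbits of codimension two}\label{example}

This section shows that the hypothesis of Theorem~\ref{codim} is optimal. In the example below, inequality \eqref{weights} fails: an isotropy element has weights $1,1$ across the singular set and a weight $-2$ along it.

\begin{proposition}
There is a compact connected analytic manifold of signature $(17,9)$ that has a dense open orbit, has only orbits of codimension at most two, and is not locally homogeneous.
\end{proposition}

\begin{proof}
\emph{A coframe.} For $(a,b)\in\C^2$, put $w=|ab|^2$. Let $X$ be the bundle over $\C^2\setminus\{0\}$ with fibre $\R\times\C^2$ defined as follows. It has fibre coordinates $(u_+,y_+,z_+)$ over $\{b\neq0\}$ and $(u_-,y_-,z_-)$ over $\{a\neq0\}$, related by
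$$u_+-u_-=1/w,\qquad y_+-y_-=b/w^2,\qquad z_+-z_-=a/w^2 .$$
The group $(\C^*)^2$ acts on the base by multiplication, and on $u,y,z$ through the characters $1/w$, $b/w^2$, $a/w^2$. Together with the translations of the fibres, it acts simply transitively on $\{ab\neq0\}$. It preserves the forms
$$\alpha=\frac{da}a,\quad\beta=\frac{db}b,\quad \xi_\pm=w\,du_\pm,\quad
\eta_\pm=\frac{w^2}{b}dy_\pm,\quad\zeta_\pm=\frac{w^2}{a}dz_\pm .$$
With $\omega=dw/w=2\re(\alpha+\beta)$, we have
$$\xi_+-\xi_-=-\omega,\qquad\eta_+-\eta_-=\beta-2\omega,\qquad\zeta_+-\zeta_-=\alpha-2\omega .$$
Define one real and four complex invariant forms by
\begin{align*}
\theta_0&=7\xi_+-2\re(\eta_++\zeta_+)=7\xi_--2\re(\eta_-+\zeta_-),\\
\theta_1&=\eta_+-2\bar\eta_+,\qquad \theta_2=3\zeta_+-4\re\eta_+,\\
\theta_3&=\zeta_--2\bar\zeta_-=\zeta_+-2\bar\zeta_+-3\alpha-4\re\beta,\\
\theta_4&=3\eta_--4\re\zeta_-=3\eta_+-4\re\zeta_+-3\beta-4\re\beta .
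\end{align*}
Put $(m_0,\dots,m_4)=(w,\ |a|^4/b,\ |a|^4/a,\ |b|^4/a,\ |b|^4/b)$. The forms $\theta_j/m_j$ are analytic on $\{b\neq0\}$. Over $(a,b)=(0,1)$, their values are
$$7\,du_+,\quad dy_+-2\,d\bar y_+,\quad 3\,dz_+,\quad -3\,da,\quad -3\,db-4\re db .$$
By equivariance, their real and imaginary parts form a coframe along $\{a=0\}$. They do so at nearby points, and hence on all of $\{ab\neq0\}$. The symmetry
$$(a,b,u_\pm,y_\pm,z_\pm)\mapsto(b,a,-u_\mp,-z_\mp,-y_\mp)$$
permutes these forms up to sign, which settles $\{b=0\}$. We thus have an analytic coframe on $X$.

\medskip
\emph{The metric.} Let $D=\{c\in\R_{>0}\times(\C^*)^4:\ c_0|c_1c_2c_3c_4|^2=1\}$, and let $h$ be an invariant Riemannian metric on this abelian group. Let $p=(p_0,\dots,p_4)$ range over $\R\times\C^4$. On $\mathcal X=X\times D\times\R\times\C^4$, define
$$g_\epsilon=h+2\sum_{j=0}^4\re(\theta_j\pi_j)+\epsilon\,\theta_0^2,\qquad \pi_j=\frac{dp_j}{c_jm_j}.$$
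This is an analytic metric of signature $(17,9)$. It is invariant under translations in $u,y,z,p$. It is also invariant under $T=(\C^*)^2\times D$, where $D$ acts on itself by multiplication and $p_j$ is multiplied by the character $c_jm_j$. These isometries have three orbits: $\{ab\neq0\}$, $\{a=0\}$ and $\{b=0\}$.

\medskip
\emph{The compact manifold.} We use units of a number field, as Oeljeklaus and Toma do in \cite{OT}. Let $V=\R\times\C^6$ be the group of translations in $p,y,z$. The action of $T$ on $V$ is faithful. Its determinant is
$$w\,|m_1m_2m_3m_4|^2\,|ab|^2w^{-8}=1 .$$
Comparing dimensions, we identify $T$ with the group of all elements of determinant one in $\R_{>0}\times(\C^*)^6$.

Identify $V$ with $F\otimes\R$, where $F=\mathbf Q(2^{1/13})$. The integers of $F$ form a lattice in $V$. By Dirichlet's unit theorem, the positive units form a torsion-free cocompact lattice in $T$. Their semidirect product is a torsion-free cocompact lattice $\Gamma$ in $T\ltimes V$.

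The functions $r_1=|b|^2u_+$ and $r_2=-|a|^2u_-$ are analytic on $X$, and they satisfy $r_1|a|^2+r_2|b|^2=1$. The group $T$ multiplies them by the characters $|a|^{-2}$ and $|b|^{-2}$. The open set $\mathcal U=\{r_1,r_2>0\}$ of $\mathcal X$ is thus a principal $V$-bundle over $S^3\times\R_{>0}^2\times D$, and $T$ acts properly and cocompactly on this base. So $M=\Gamma\backslash\mathcal U$ is a compact connected manifold, locally isometric to $\mathcal X$.

\medskip
\emph{The Ricci tensor.} On $\{ab\neq0\}$, use the coframe made of the $\theta_j$, the $\pi_j$ and the invariant forms $\gamma$ on $D$. Its structure equations are the case $\rho=1$ of
$$d\theta=\rho\,Q(\theta),\qquad d\pi_j=-\big(dc_j/c_j+\rho L_j(\theta)\big)\wedge\pi_j,\qquad d\gamma=0,$$
where $Q$ is quadratic and $L_j$ is linear, with constant coefficients. The components of the Ricci tensor in this coframe are polynomials in $\rho$ and $\epsilon$. The rescaling $(\theta,\pi)\mapsto(t\theta,\pi/t)$ replaces $(\rho,\epsilon)$ by $(\rho/t,\epsilon/t^2)$. Hence the only terms that involve $\rho$ have the form $\rho\,\theta\gamma$ or $\rho^2\,\theta\theta$.

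For $\rho=0$, write $\theta_j=dx_j$. The metric becomes $h+G(c)$, where the matrix $G(c)$ in the variables $(x,p)$ has constant determinant. Its Ricci tensor has no mixed part, and its $(x,p)$ part is
$$-\tfrac12\,G\,\dv_h(G^{-1}dG)=-\tfrac\epsilon2\,|dc_0/c_0|_h^2\,dx_0^2 .$$
Returning to $\rho=1$, we obtain
$$\Ric(g_\epsilon)=P+\theta_0L-\tfrac\epsilon2\,|dc_0/c_0|_h^2\,\theta_0^2 .$$
Here $P$ is a real quadratic form in $\theta_1,\dots,\theta_4,\gamma$, and $L$ is a real linear form in $\theta_0,\dots,\theta_4,\gamma$. Their coefficients are constants that do not depend on $\epsilon$.

For all but at most one $\epsilon$, the rank of $\Ric(g_\epsilon)$ on $\{ab\neq0\}$ is greater than that of $P$. As $a\to0$, we have $\theta_0=O(|a|^2)$ and $L=O(|a|^{-1})$. So along $\{a=0\}$ the Ricci tensor is the limit of $P$, and its rank is at most that of $P$. For such $\epsilon$, the manifold $(M,g_\epsilon)$ is not locally homogeneous.
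\end{proof}

{\small
\noindent Keywords: pseudo-Riemannian manifolds, neutral signature, local Killing fields, open orbits.

\noindent Mathematics Subject Classification: 53A55, 53B30, 53C50.
}

\end{document}
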